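\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\s}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A sharp density result for the zeta function]
{A sharp density result for the values of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_a(\s,T)$ count the solutions of $\zeta(s)=a$ with $\s\le\Re s\le1$ and
$0<\Im s\le T$. We extend Kadiri's explicit linear bound from $a=0$,
$\s\ge0.55$ to all $a\ne1$, $\s>1/2$, with smaller constants at $a=0$.
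We then find the best possible coefficient of $T$ as $\s\to1/2$, uniformly in
$a\in\C$. This is unconditional for $\s-1/2\ge(\log\log T)^2/\log T$. With the
Riemann Hypothesis it holds whenever $(\s-1/2)\log T\to\infty$, and that range
is optimal.
\end{abstract}

\subjclass[2020]{Primary 11M06, 11M26; Secondary 60F05.}
\keywords{Riemann zeta function, zero density, $a$-points, explicit results.}
\maketitle

\section{Introduction}

Numerical estimates for primes have long depended on bounds for $N(\s,T)$, the
number of zeros $\varrho=\beta+i\gamma$ of $\zeta$ with $\beta\ge\s$ and
$0<\gamma\le T$. Kadiri \cite{Kad} made the theorem of Bohr and Landau explicit:
\begin{equation}\label{kadiri}
N(\s,T)\le c_1T+c_2\log T+c_3\qquad(\s\ge0.55,\ T\ge3.061\cdot10^{10}),
\end{equation}
with, for instance, $c_1=0.5561$ at $\s=0.85$. Explicit bounds saving a power
of $T$ followed in \cite{KLN,Sim,CS,CPT}, and Guth and Maynard \cite{GM}
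improved the asymptotic exponent. Platt and Trudgian \cite{PT} verified the
Riemann Hypothesis (RH) up to
\[H_0=3\cdot10^{12}.\]
In November 2026 Alp\"oge \cite{Alp} released a machine-checked proof of RH,
obtained with Claude; see \cite{Ban}. It gives $N(\s,T)=0$ for $\s>1/2$, and no
estimate for zeros can improve on that. As this proof is very recent, we
indicate each use of RH.

RH does not settle the question behind \eqref{kadiri} for any other value of
$\zeta$. Let $N_a(\s,T)$ be the number of \emph{$a$-points}, that is, solutions
of $\zeta(s)=a$ counted with multiplicity, in $\s\le\Re s\le1$, $0<\Im s\le T$.
For fixed $a\ne0$ and $1/2<\s<1$, the ratio $N_a(\s,T)/T$ has a positive limit
\cite{BJ,BoJ}. Thus \eqref{kadiri} has the right shape, and the problem is to
find $c_1$ and the range of $\s$. We begin with an explicit bound.

\begin{thm}\label{explicit}
Let $T\ge10^4$, $1/2<\s_0<\s\le1$, $\eta=2\s_0-1$, and let $X\le2\sqrt T$ be a
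positive integer. If $|a-1|\ge1/T$, then
\[
N_a(\s,T)+N_{\bar a}(\s,T)\le\frac{T+6}{2(\s-\s_0)}
\log\Big(1+\frac{\big(\sqrt{\cE}+|a|\sqrt{\zeta(2\s_0)-1}\big)^2}{|1-a|^2}\Big),
\]
where
\begin{multline}\label{def-E}
\cE=\frac1{(1+\eta/2)X^\eta-1}
+\frac{2(1+\eta)X^2}{\eta}\Big(\frac{1+\eta}{e(T-1)}\Big)^{1+\eta}\\
+\frac{X^{1-\eta}\log(eX)}{(1-\s_0)^2(T-1)}+\frac3T.
\end{multline}
\end{thm}

For example, $\s_0=0.6$ and $X=10^6$ give $N_{-1}(0.85,T)\le0.9\,T$ for
$T\ge H_0$. At $a=0$ we obtain the following, without RH.

\begin{cor}\label{zeros}
For $1/2<\s\le1$ and $T\ge2$, we have $N(\s,T)\le T^{3/2-\s}\log T$.
\end{cor}

For $T\ge H_0$ this is smaller than every bound tabulated in \cite{Kad}.
Table \ref{table1} also compares it with \cite{CS}, which is better when $\s$
is fixed and $T$ is very large. Estimates of this form are due to Selberg
\cite{Sel46} and Jutila \cite{Jut}. The explicit one of Simoni\v c \cite{Sim}
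has exponent $1-\frac14(\s-\frac12)$ and a constant of about $10^4$.

Our main result gives the optimal $c_1$ near the critical line.

\begin{thm}\label{sharp}
Write $\s=1/2+\delta$.

\emph{(i)} Let $T\to\infty$ and $\delta\to0$. Suppose that
$\delta\log T\ge(\log\log T)^2$, or that RH holds and $\delta\log T\to\infty$.
Then, uniformly in $a\in\C$,
\begin{equation}\label{asymp}
N_a(\s,T)=\frac{T}{8\pi^{3/2}\,\delta\sqrt{\log(1/\delta)}}
\Big(\exp\Big(-\frac{(\log|a|)^2}{\log(1/\delta)}\Big)+o(1)\Big),
\end{equation}
where the exponential is read as $0$ when $a=0$.

\emph{(ii)} Assume RH. If $T$ is large and $0<\delta\log T\le1$, then,
uniformly in $a\in\C$,
\[
N_a(\s,T)\ll\frac{T\log T}{\sqrt{\log\log T}}\,\log\frac2{\delta\log T}.
\]
\end{thm}

By (ii), formula \eqref{asymp} is false for each fixed $a\neq0$ when
$\delta\log T$ is a small constant. In this sense the range in (i) is optimal.

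For fixed $\s$, Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} counted $a$-points
with an error term. The closest result to ours is that of Ha and Lee \cite{HL}.
They found the main term for fixed $a\ne0$ in strips with
$\delta\asymp(\log T)^{-\theta}$, where $0<\theta<1/13$. Theorem \ref{sharp}
covers all $0<\theta<1$ unconditionally, although with a weaker error term.
Selberg \cite{Sel92} and Tsang \cite{Tsa} evaluated the count weighted by
$\Re s-\s$, with errors too large to allow differencing in $\s$. For linear
combinations of $L$-functions, Hejhal \cite{Hej} conjectured the analogue of
\eqref{asymp} and obtained its order of magnitude for almost all combinations.
Lamzouri and Lee \cite{LL} proved such a formula with $1/\delta$ up to a small
power of $\log T$.

We do not obtain a bound that is both explicit and sharp: the $o(1)$ in
\eqref{asymp} is not quantified, and Theorem \ref{explicit} loses a factor of
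order $(\log1/\delta)^{3/2}$. Nor do we obtain an asymptotic formula for
bounded $\delta\log T$.

The proofs rest on two intermediate theorems: a mollified second moment, and a
count of $a$-points in a thin strip.

\begin{thm}\label{moment}
Let $T,\s_0,X$ be as in Theorem \ref{explicit}. There is a polynomial
$M(s)=\sum_{d\le X}\lambda_dd^{-s}$, with $\lambda_1=1$ and
$-1\le\lambda_d\le1$, such that
\[
\frac1\pi\int_{\R}|\zeta M(\s_0+it)|^2\frac{T\,dt}{T^2+t^2}\le1+\cE-\frac3T.
\]
\end{thm}

Let $h_0>0$ be a small absolute constant and $\kappa_0$ a large one. Put
$\kappa=h\log T$ and $\Psi=\log(1/h)$. In Sections \ref{sec-primes} to
\ref{sec-strip}, $T$ is large, $0<h\le h_0$, and
\begin{equation}\label{conditions}
\text{either }\ \kappa\ge(\log\log T)^2,\quad
\text{or \ RH holds and }\kappa\ge\kappa_0.
\end{equation}

\begin{thm}\label{strip}
Assume \eqref{conditions} and let $a\ne0$. The quantity
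\[
\frac{h\sqrt\Psi}T\big(N_a(\tfrac12+h,T)-N_a(\tfrac12+2h,T)\big)
\]
is $O(1)$. As $h\to0$ and $\kappa\to\infty$, it equals
$\frac1{16\pi^{3/2}}e^{-(\log|a|)^2/\Psi}+o(1)$. Both statements are uniform
in $a$.
\end{thm}

The earlier works apply Littlewood's lemma, and so must control small values of
$\zeta-a$. We count directly in boxes of side $h$. Such a box contains an
$a$-point with probability about $\Psi^{-1/2}$, and the difficulty is to keep
this factor in every error term. Below, $c$, $C$ and implied constants are
absolute unless stated otherwise.

\section{Explicit bound for a mollified second moment - Proof of Theorem \ref{moment}}

We take Selberg's sieve weights for the density $d^{-2\s_0}$
\cite[Chapter 3]{HR}. They satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and
\[
\sum_{d,d'\le X}\frac{\lambda_d\lambda_{d'}}{[d,d']^{2\s_0}}=\frac1G,\qquad
G=\sum_{q\le X}\mu^2(q)\prod_{p\mid q}\frac1{p^{2\s_0}-1}
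\ge\sum_{n\le X}\frac1{n^{2\s_0}}.
\]
Since $G\ge\zeta(1+\eta)-X^{-\eta}/\eta$ and $\eta\zeta(1+\eta)\ge1+\eta/2$,
\begin{equation}\label{diag}
\frac{\zeta(2\s_0)}G\le1+\frac1{(1+\eta/2)X^\eta-1}.
\end{equation}

We use a dissection in the manner of Atkinson \cite{Atk}. Put $F=\zeta M$ and
\[
J(z)=\frac1\pi\int_\R F(z+it)F(z-it)\frac{T\,dt}{T^2+t^2},\qquad
\phi_z(u)=\frac{u^{T-z}}{(u+1)^{T+z}}.
\]
For $n\le n'$, the mean of $(n/n')^{\pm it}$ against this kernel is $(n/n')^T$.
Hence, for $1<\Re z<2$,
\[
J(z)=\sum_{d,d'}\lambda_d\lambda_{d'}\Big(\frac{\zeta(2z)}{[d,d']^{2z}}
+2\sum_{r\ge1}r^{-2z}\sum_{\substack{n\ge1\\ d\mid n,\ d'\mid n+r}}\phi_z(n/r)\Big).
\]
The inner sum is empty unless $(d,d')\mid r$, and then $n$ runs over one class
modulo $[d,d']$. By Euler's summation formula it equals
$r[d,d']^{-1}\int_0^\infty\phi_z$, with an error of modulus at most
$\frac12\int_0^\infty|\phi_z'|$. Thus $J(z)$ equals
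\begin{multline*}
\widetilde J(z)=\zeta(2z)\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']^{2z}}\\
+2\zeta(2z-1)\Big(\int_0^\infty\phi_z\Big)
\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{dd'}(d,d')^{2-2z}+E(z),
\end{multline*}
where $E$ is holomorphic for $1/2<\Re z<2$.

At $z=\s_0$ the middle term is at most $0$. Indeed $\zeta(\eta)<0$, and the
matrix $((d,d')^{1-\eta})$ is positive semidefinite because the M\"obius
transform of $n^{1-\eta}$ is nonnegative. Next, $\phi_{\s_0}$ is unimodal, and
with $v=1/(u+1)$ it equals $v^{2\s_0}(1-v)^{T-\s_0}\le v^{1+\eta}e^{-(T-1)v}$.
Therefore
\begin{equation}\label{offdiag}
|E(\s_0)|\le2\zeta(1+\eta)X^2\max\phi_{\s_0}
\le\frac{2(1+\eta)X^2}\eta\Big(\frac{1+\eta}{e(T-1)}\Big)^{1+\eta}.
\end{equation}
When $z$ crosses the line $\Re z=1$, two poles cross the path of integration
in $J$. Their residues give
\[
J(\s_0)=\widetilde J(\s_0)-\frac{4T\,\zeta(\eta)M(1)M(\eta)}{T^2-(1-\s_0)^2}.
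\]
We have $|\zeta(\eta)|\le1/(1-\eta)$, $|M(1)|\le\log(eX)$ and
$|M(\eta)|\le X^{1-\eta}/(1-\eta)$. So the last fraction is bounded in modulus
by the third term of \eqref{def-E}. With \eqref{diag} and \eqref{offdiag}, this
proves the theorem.\qed

\section{Local estimates for sums over primes}\label{sec-primes}

Set
\[
x=e^{\kappa^{5/9}/h}=T^{\kappa^{-4/9}},\quad \ell=\log\log x,\quad
m=\lceil2\log\ell\rceil,\quad x_j=x^{e^{-j}},\quad y=x_m.
\]
Then $\ell\ge\Psi$, $y\le\sqrt x$, and
$\log y\ge(\log x)^{1/2}=\kappa^{5/18}h^{-1/2}$. Let $\mathcal N$ consist of the
primes up to $x$ and the prime powers up to $y$.

Let $\X$ be a completely multiplicative function of modulus $1$. We write $\E$
for the mean when the $\X(p)$ are independent and uniform on the circle. We
write $\E_T$ for the mean when $\X(n)=n^{-it}$ and $t$ is uniform on
$[\sqrt T,T]$. With $\Lambda_x(n)=\Lambda(n)\min(1,2\log(x/n)/\log x)$, put
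\[
P(z)=\sum_{n\in\mathcal N}\frac{\Lambda_x(n)}{\log n}\frac{\X(n)}{n^{1/2+hz}},
\qquad U=\Re P(1).
\]
We localize $U$ near an arbitrary real number $u_0$ by means of
\[
w(u)=\int_\R\widehat w(\omega)e^{i\omega u}d\omega=\frac{4(u-\sin u)}{u^3},
\qquad \widehat w(\omega)=\max(0,1-|\omega|)^2.
\]
Note that $w\le1$ and $w(u)\asymp(1+u^2)^{-1}$. Two integrations by parts give
$w^{(r)}\ll2^rw$ for all $r\ge0$.

A \emph{form of size $\Xi\ge1$} is a sum
$Y=\Re\sum_{n\in\mathcal N}b_n\X(n)$ with $|b_n|\le\Xi n^{-1/2}$. If $\phi$ is a
real random variable with mean zero and $|\phi|\le1$, then
$|\E e^{i\phi}|\le1-\frac13\E\phi^2$. Applying this to the contribution of each
prime, we get
\begin{equation}\label{char}
|\E e^{iY}|\le\exp\Big(-\frac16\sum_{(\Xi+1)^2\le p\le x}|b_p|^2\Big).
\end{equation}
We have $\sum_{p\le y}p^{-1-2h}\gg\Psi$. So \eqref{char} and Fourier inversion
give, uniformly in $u_0$,
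\begin{equation}\label{anti}
\E\,w(U'-u_0)\ll\Psi^{-1/2},
\end{equation}
whenever $U'$ is obtained from $U$ by deleting any primes above $y$, and also a
set of primes with $\sum1/p\ll1$ together with their powers.

The next lemma passes from $\E$ to $\E_T$. The division of the primes into
blocks follows Harper \cite{Har}. Related local estimates appear in \cite{ABR}.

\begin{lem}\label{transfer}
Uniformly in $u_0$, the following hold.

\emph{(a)} If $Y$ has size $\kappa^{0.21}$, then
\[
\E_T\,w(U-u_0)e^{iY}=\E\,w(U-u_0)e^{iY}+O(\kappa^{-2}\Psi^{-1/2}).
\]

\emph{(b)} If $|b_n|\le n^{-1/2-\theta/4}\,\theta\log n$ for some $\theta>0$, then
\[
\E_T\,w(U-u_0)(1+Y^2)^{15}\ll\Psi^{-1/2}.
\]
\end{lem}

\begin{proof}
Say that $S=\sum_{n,n'\le H}c_{n,n'}\X(n)\overline{\X(n')}$ has \emph{height}
$H$. Once the fractions $n/n'$ are reduced, each coefficient is at most $\E|S|$
in modulus. Integrating term by term gives
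\begin{equation}\label{height}
\E_TS=\E S+O(T^{-2/5}\E|S|)\qquad(H\le T^{1/5}).
\end{equation}

In both cases $Y$ has size $\Xi=\kappa^{0.21}$. Let $\Omega(u,v)=w(u-u_0)$ in
case (a), and $\Omega(u,v)=w(u-u_0)(1+v^2)^{15}$ in case (b). For
$1\le j\le m$, block $j$ consists of the primes in $(x_j,x_{j-1}]$. Block $m+1$
consists of the prime powers up to $y$. Let $V_j=(U_j,Y_j)$ be the part of
$(U,Y)$ from block $j$, and let $V_{>q}=\sum_{j>q}V_j$. We claim that
\begin{equation}\label{model}
\E\,\Omega(V_{>q})\ll\Psi^{-1/2}\qquad(0\le q\le m).
\end{equation}
In case (a) this is \eqref{anti}. In case (b), let $Y^{(l)}$ be the part of
$Y_{>q}$ from the primes with $e^{l-1}<\log p\le e^l$. Condition on these primes,
and use \eqref{anti} and Hoeffding's inequality. This gives
\[
\big(\Psi^{1/2}\,\E\,w(U_{>q}-u_0)|Y^{(l)}|^{30}\big)^{1/30}
\ll\theta e^l\exp(-\theta e^l/12).
\]
The sum over $l\ge0$ is bounded, and Minkowski's inequality gives \eqref{model}.

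Put $k=2\lceil\kappa^{0.43}\rceil$, $k_j=kj$ for $j\le m$, and
$k_{m+1}=k\lceil\ell\rceil$. Define
\[
B_j=1+8U_j^2+2Y_j^2,\qquad E_j=\sum_{r<k_j}\frac{B_j^{\lceil r/2\rceil}}{r!},
\qquad R_j=\frac{B_j^{k_j/2+16}}{k_j!}.
\]
Hoeffding's inequality gives $\E B_j^r\le(C\Xi^2r)^r$ for $j\le m$, and
$\E B_{m+1}^r\le(C\Xi^2\ell r)^r$. Since $k/\Xi^2$ is large, we have
$\E E_j\le e^{C\Xi^2}$ for $j\le m$, and $\E R_j\le e^{-k_j}$ for all $j$.

Let $\Phi$ be $\Omega$ or, in case (a), $\Omega e^{iv}$. Then
$\partial_u^r\partial_v^{r'}\Phi\ll2^r\Omega$ for all $r,r'$. Also
$\Omega(V+\tau V_j)\ll B_j^{16}\Omega(V)$ for $0\le\tau\le1$. Expand
$\Phi(V_{>q})$ by Taylor's formula in $V_{q+1}$, with remainder of order
$k_{q+1}$. Expand the main term in $V_{q+2}$, with remainder of order $k_{q+2}$,
and continue to the last block. We obtain a polynomial $S_q(\Phi)$, of degree
less than $k_j$ in each $V_j$ with $j>q$, such that
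\begin{equation}\label{taylor}
|\Phi(V_{>q})-S_q(\Phi)|\le\sum_{j>q}Q_{qj}\,\Omega(V_{>j}),\qquad
Q_{qj}=CR_j\prod_{q<l<j}E_l.
\end{equation}
By independence, $\E Q_{qj}\le e^{-k_j/2}$.

Define polynomials $W_{m+1}=1$ and $W_q=S_q(\Omega)+\sum_{j>q}Q_{qj}W_j$.
Downward induction and \eqref{taylor} show that
\[
\Omega(V_{>q})\le W_q\le\Omega(V_{>q})+2\sum_{j>q}Q_{qj}W_j\qquad(0\le q\le m).
\]
The factors $Q_{qj}$ and $W_j$ involve disjoint blocks, and
$e^{-k_{m+1}/2}\le e^{-k/4}\Psi^{-1/2}$. So \eqref{model} and a second downward
induction give $\E W_q\ll\Psi^{-1/2}$, uniformly for $q\le m$.

All these polynomials have degree at most $k_j+32$ in $V_j$. Their height is
therefore at most $\prod_jx_{j-1}^{k_j+32}\le x^{Ck}\le T^{1/5}$, because
$0.43<4/9$. Now (b) follows by applying \eqref{height} to $W_0$. For (a), we
have $|\Phi(U,Y)-S_0(\Phi)|\le\sum_jQ_{0j}W_j$. The right side has mean
$O(e^{-k/4}\Psi^{-1/2})$ under $\E$, and hence under $\E_T$. It remains to apply
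\eqref{height} to $S_0(\Phi)$, noting that $\E|S_0(\Phi)|\ll\Psi^{-1/2}$.
\end{proof}

\begin{lem}\label{smallball}
For $\kappa^{-1/5}\le\epsilon\le2$, we have
\[
\E_T\,w(U-u_0)\mathbf 1\Big(\max_{1\le j\le3}|P^{(j)}(1)|\le\epsilon\Big)
\ll\epsilon^6\Psi^{-1/2}.
\]
\end{lem}

\begin{proof}
Majorize the indicator by $C\prod w(Z/\epsilon)$, where $Z$ runs over the real
and imaginary parts of the three derivatives. By Fourier inversion and Lemma
\ref{transfer}(a), the mean is
\[
\ll\frac1{\kappa^2\sqrt\Psi}+\epsilon^6\int_{\theta\in\C^3,\ |\theta|\le3/\epsilon}
\int_{-1}^1\Big|\E\exp\Big(i\omega U+i\Re\sum_j\theta_jP^{(j)}(1)\Big)\Big|
\,d\omega\,d\theta.
\]
Put $K=C(2+|\theta|)$ and $g(v)=\omega+\sum_j\theta_j(-v)^j$. By \eqref{char},
the integrand is at most $e^{-Q/6}$, where
\[
Q=\sum_{K^2\le p\le\sqrt x}p^{-1-2h}|g(h\log p)|^2.
\]
Let $v_0=1+2h\log K$, so that $v_0+1\le h\log\sqrt x$. As $g$ has degree at most
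$3$, we have $|g|\gg|\theta|v_0^{-3}$ on a subinterval of $[v_0,v_0+1]$ of fixed
length. Mertens' theorem gives $Q\gg|\theta|^2e^{-3v_0}\gg|\theta|^2/K$.

Moreover, $Q$ is a nonnegative quadratic polynomial in $\omega$, with leading
coefficient $L\ge\Psi-O(\log K)$. The inner integral is therefore
\[
\ll e^{-c|\theta|}(1+L)^{-1/2}\ll e^{-c|\theta|}(\log K)^{1/2}\Psi^{-1/2}.
\]
We integrate over $\theta$ and use $\kappa^{-2}\le\epsilon^6$.
\end{proof}

Let $B$ be a complex Brownian motion with $\E|B(v)|^2=v$. For $\Re z>0$, define
the Gaussian holomorphic function
\[
\mathfrak G(z)=\int_0^\infty(e^{-vz}-e^{-v})\frac{dB(v)}{\sqrt v}.
\]

\begin{lem}\label{limit}
Let $h\to0$, $\kappa\to\infty$ and $u_0/\sqrt\Psi\to\alpha\in[-\infty,\infty]$.
Fix $z_1,\dots,z_r$ with positive real parts. Under the measure with weight
$\sqrt\Psi\,w(U-u_0)$ relative to $\E_T$, the distribution of
\[
\big(U-u_0,\ \Im P(1)\bmod2\pi,\ (P(z_j)-P(1))_j\big)
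\]
converges weakly to the product of $\pi^{-1/2}e^{-\alpha^2}w(u)\,du$, of
$d\vartheta/2\pi$, and of the law of $(\mathfrak G(z_j))_j$.
\end{lem}

\begin{proof}
Fix $\omega_0\in\R$, $\nu\in\Z$ and $\theta_j\in\C$. In this proof, constants
may depend on these and on the $z_j$. Put
\[
Y=\nu\Im P(1)+\Re\sum_j\theta_j(P(z_j)-P(1)),\qquad
I=\int_0^\infty\Big|\sum_j\theta_j(e^{-vz_j}-e^{-v})\Big|^2\frac{dv}v.
\]
By Lemma \ref{transfer}(a), the characteristic function is
\[
\sqrt\Psi\int\widehat w(\omega-\omega_0)e^{-i\omega u_0}\,
\E e^{i(\omega U+Y)}\,d\omega+o(1).
\]
By Mertens' theorem, the coefficients $b_p$ of $\omega U+Y$ satisfy
\[
\sum_p|b_p|^2=(\omega^2+\nu^2)\Psi+I+O(|\omega|+|\nu|)+o(1).
\]
So \eqref{char} bounds the integrand by $O(e^{-c(\omega^2+\nu^2)\Psi})$, and the
limit is $0$ if $\nu\ne0$.

If $\nu=0$, put $\omega=\tau/\sqrt\Psi$. For fixed $\tau$, each prime
contributes $O(|\omega|+h)$, and the higher prime powers have total variance
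$o(1)$. The central limit theorem gives
$\E e^{i(\omega U+Y)}\to e^{-(\tau^2+I)/4}$. By dominated convergence, and the
Riemann--Lebesgue lemma if $\alpha=\pm\infty$, the characteristic function tends
to $2\sqrt\pi\,e^{-\alpha^2}\widehat w(-\omega_0)e^{-I/4}$. This is the
characteristic function of the stated measure.
\end{proof}

\section{Approximate formula for $\log\zeta(s)$}

Let $\cG$ be the set of $t\in[\sqrt T,T]$ such that
\begin{equation}\label{good}
|t-\gamma|>3x^{2(\beta-1/2)}\quad\text{for every zero with }\beta>\tfrac12+\tfrac h8.
\end{equation}
On RH this is the whole interval. Otherwise we use Selberg's bound
\cite[Theorem 9.19(C)]{Tit}
\begin{equation}\label{selberg}
N(\s,T)\ll T^{1-(\s-1/2)/4}\log T.
\end{equation}
Since $x^2\le T^{1/8}$, it shows that the excluded set has measure
$\ll Te^{-\kappa/64}\log T\ll T(\log T)^{-3}$.

Let $\mu$ be the measure on $\cG$ defined by
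\[
\int\varphi\,d\mu=\sqrt\Psi\;\E_T\,\mathbf 1_{\cG}\,w(U-u_0)\varphi .
\]
The excluded set has weight $o(1)$, so Lemma \ref{limit} holds for $\mu$. For
$t\in\cG$, the function
\[f(z)=\log\zeta(\tfrac12+it+hz)\]
is holomorphic on $\cD'=[\frac14,21]+i[-21,21]$, with the branch continued from
the right. Put $\cD=[\frac12,20]+i[-20,20]$ and
\[
\cR=\sup_{\cD}|f-P|,\qquad \cA=1+\sup_{\cD}|f-P(1)|,\qquad
\Delta=\max_{1\le j\le3}|f^{(j)}(1)|.
\]

\begin{lem}\label{approx}
Uniformly in $u_0$ and in $\kappa^{-1/5}\le\epsilon\le1$, we have
\[
\int\cR^{30}d\mu\ll\kappa^{-30},\qquad\int\cA^{30}d\mu\ll1,\qquad
\mu(\Delta\le\epsilon)\ll\epsilon^6.
\]
\end{lem}

\begin{proof}
By subharmonicity, for the first two estimates it is enough to bound the
moments of $f(z)-P(z)$ and $P(z)-P(1)$ at each $z\in\cD'$. Lemma
\ref{transfer}(b), with $\theta=h$, deals with $P(z)-P(1)$. It also shows that
$\mu$ has bounded mass.

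Consider a sum $S=\sum c_nn^{-1/2-it}$ with $c_n\ll1$, over the prime powers
$n\le x$ outside $\mathcal N$. The mean value theorem applied to $S^{15}$ gives
\begin{equation}\label{powers}
\E_T|S|^{30}\ll\sum_{n>y,\ n\text{ squarefull}}\frac{d_{15}(n)^2}n
\ll y^{-1/3}\le\Psi^{-1}\kappa^{-30}.
\end{equation}
So we may restore these terms to $P$. The remaining difference is, up to sign,
the integral of
\[
r(s)=\frac{\zeta'}\zeta(s)+\sum_{n\le x}\frac{\Lambda_x(n)}{n^s},\qquad
s=\s+it',\quad t'=t+h\Im z,
\]
over $\s\ge\frac12+h\Re z$.

Assume RH, and put $\theta=2/\log x$. Selberg's estimate \cite[\S14.21]{Tit}
states that, for $\s\ge\frac12+\theta$,
\[
r(s)\ll x^{(1/2-\s)/2}(|D|+\log T),\qquad
D=\sum_{n\le x}\Lambda_x(n)n^{-1/2-\theta-it'}.
\]
The integral is therefore $\ll e^{-\kappa^{5/9}/8}(\theta|D|+\kappa)$. Lemma
\ref{transfer}(b) and \eqref{powers} give $\int|\theta D|^{30}d\mu\ll1$, which
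suffices.

Without RH we use Selberg's identity \cite[Theorem 14.20]{Tit} in the form
\[
r(s)=\frac2{\log x}\sum_\varrho
\frac{x^{(\varrho-s)/2}-x^{\varrho-s}}{(s-\varrho)^2}+O(x^{(1/2-\s)/2}).
\]
Zeros with $\beta\le\frac12+\frac h8$ contribute
$\ll x^{(1/2-\s)/4}h^{-2}\log T$. For the others, \eqref{good} gives
$x^{\beta-1/2}\le|t'-\gamma|^{1/2}$, so they contribute
$\ll x^{(1/2-\s)/2}\log T$. The integral is then
$\ll e^{-\kappa^{5/9}/16}(\log T)^3\ll1/\kappa$, since
$\kappa\ge(\log\log T)^2$.

Finally, if $\Delta\le\epsilon$, then Cauchy's estimates show that
$\cR\gg\epsilon$ or $\max_j|P^{(j)}(1)|\le2\epsilon$. The first event has measure
$\ll(\kappa\epsilon)^{-30}\le\epsilon^6$, and Lemma \ref{smallball} bounds the
second.
\end{proof}

\section{The $a$-points in a thin strip - Proof of Theorem \ref{strip}}\label{sec-strip}

\begin{lem}\label{crude}
Uniformly in $a\in\C$, there are $O(\log(|t|+2))$ $a$-points with
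$\frac12\le\Re s\le1$ and $|\Im s-t|\le1$. Also $N_a(\s,T)\ll_\s T$ for
$\s>\frac12$ and $T\ge2$.
\end{lem}

\begin{proof}
The Dirichlet series gives $|\zeta(4+it)-\zeta(10+it)|>0.04$. So
$|\zeta-a|\gg1+|a|$ at one of these two points. Apply Jensen's formula to
$(s-1)(\zeta(s)-a)$ on a disc centred there. The first claim follows from the
polynomial growth of $\zeta$.

For the second, let the disc reach the line $\Re s=\frac12(\frac12+\s)$. The
number of $a$-points with $\s\le\Re s\le1$ and $|\Im s-t|\le c_\s$ is then
$\ll_\s1+m(t)$, where $m(t)$ is the mean of $\log^+|\zeta|$ on the boundary.
Integrate over $t$ and use the classical mean square bound for $\zeta$.
\end{proof}

Now take $u_0=\log|a|$. Let $n(t)$ be the number of $z$ in
$\cB=[1,2)+i(0,1]$ with $\zeta(\frac12+it+hz)=a$. By Lemma \ref{crude}, the
quantity in Theorem \ref{strip} equals
\begin{equation}\label{count}
(1+o(1))\int\frac{n(t)}{w(U-u_0)}\,d\mu+o(1).
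\end{equation}

\begin{lem}\label{jensen}
If $t\in\cG$ and $n(t)\ge1$, then $|U-u_0|\le\cA$ and $n(t)\ll\cA+Z$, where
$Z=\min(\kappa,\log^+(1/\Delta))$.
\end{lem}

\begin{proof}
Let $z_0\in\cB$ be a solution. Then $\Re f(z_0)=u_0$, which proves the first
claim.

The function $g=e^f/a-1$ is at most $2e^{2\cA}$ in modulus on $\cD$. Let
$\epsilon$ be its maximum modulus on $|z-1|\le\frac14$. Jensen's inequality,
transported conformally to $\cD$, gives $n(t)\ll\cA+\log^+(1/\epsilon)$. If
$\epsilon\le\frac12$, then $f-\log(1+g)$ is constant on that disc, so
$\Delta\ll\epsilon$. Hence $n(t)\ll\cA+\log^+(1/\Delta)$.

For the other bound we use \cite[Theorem 9.6(A)]{Tit}:
\[
\frac{\zeta'}\zeta(s)=\sum_{|\gamma-\Im s|\le1}\frac1{s-\varrho}+O(\log T).
\]
We integrate horizontally from $z$ to the line $\Re z=16$. By \eqref{good} and
the functional equation, the zeros that occur have $|\beta-\frac12|\le h/8$. If
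$|\Re z|\le15$, each is closer to the initial point than to the final one. Thus
\begin{equation}\label{upper}
\log|\zeta(\tfrac12+it+hz)|\le U+\cA+O(\kappa)\qquad(|\Re z|\le15,\ |\Im z|\le20).
\end{equation}
At $z=-\overline{z_0}$, the functional equation gives
$|\zeta|\ge e^{\kappa/3}|a|\ge2|a|$. Jensen's inequality for $\zeta-a$, on the
discs of radii $5$ and $10$ about this point, gives $n(t)\ll\cA+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
By Lemma \ref{approx}, $\mu(Z\ge v)\ll e^{-6v}+\kappa^{-6/5}$ for $v>0$. Since
$Z\le\kappa$, it follows that $\int Z^{6/5}d\mu\ll1$. Lemma \ref{jensen} gives
$n(t)/w(U-u_0)\ll\cA^2(\cA+Z)$. So by H\"older's inequality,
\begin{equation}\label{UI}
\int\Big(\frac{n(t)}{w(U-u_0)}\Big)^{11/10}d\mu\ll1.
\end{equation}
With \eqref{count}, this proves the first statement.

For the second, it is enough to consider sequences along which
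$u_0/\sqrt\Psi\to\alpha\in[-\infty,\infty]$ and $\arg a$ converges. If $\alpha$
is infinite, the mass of $\mu$ tends to $0$, and \eqref{UI} gives the result.

Let $\alpha$ be finite. Regard $e^f/a$ as a random holomorphic function on the
interior of $\cD$. The pair $(U-u_0,e^f/a)$ is tight, by Lemmas \ref{limit} and
\ref{approx} and Montel's theorem. The same lemmas identify its weak limit as
$(u,e^{u+i\vartheta+\mathfrak G})$.

The curve $\mathfrak G(\partial\cB)$ has zero area. Hence the limit function
almost surely avoids the value $1$ on $\partial\cB$. By Hurwitz's theorem, the
number of $1$-points in $\cB$ is continuous at each such function. Since
\eqref{UI} gives uniform integrability, \eqref{count} tends to
\[
\frac{e^{-\alpha^2}}{2\pi^{3/2}}\,\E\int_\R\int_0^{2\pi}
\#\{z\in\cB:\ u+i\vartheta+\mathfrak G(z)\in2\pi i\Z\}\,d\vartheta\,du.
\]
By the area formula, the double integral is $\int_\cB|\mathfrak G'|^2$. Finally,
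\[
\E|\mathfrak G'(z)|^2=\int_0^\infty ve^{-2v\Re z}\,dv=\frac1{4(\Re z)^2},
\]
and the integral of this over $\cB$ is $1/8$.
\end{proof}

\section{Explicit bounds for $N_a(\s,T)$ - Proof of Theorem \ref{explicit}}

In place of Littlewood's lemma we use Jensen's inequality in a half-plane, as
in \cite{BSY}. This avoids any estimate for $\arg\zeta$.

\begin{proof}
Let $\langle\cdot\rangle$ be the mean on $\Re s=\s_0$ against
$T\,dt/(\pi(T^2+t^2))$. This is the Poisson kernel at $s_1=\s_0+T$. Put
\[
b(s)=\frac{s-1}{s+1-2\s_0},\qquad g_1=b\zeta M,\qquad g_2=bM,\qquad g=g_1-ag_2.
\]
Then $|b|=1$ on the line and $b(s_1)\ge1-1/T$. The functions $g_1,g_2,g$ are
holomorphic and $O_{X,a,\s_0}(|s|^{1/3})$ in $\Re s\ge\s_0$, so their means are
their values at $s_1$. Both $\zeta(s_1)$ and $M(s_1)$ lie within $2^{1-T}$
of $1$. Hence
\[
|g_1(s_1)|^2,\ |g_2(s_1)|^2\ge1-3/T,\qquad |g(s_1)|\ge(1-2/T)|1-a|.
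\]
By Theorem \ref{moment}, $g_1$ has variance at most $\cE$. Also
\[
\langle|M|^2\rangle\le\sum_{d\le X}d^{-2\s_0}+X^2e^{-T/X}\le\zeta(2\s_0)-\frac3T,
\]
so $g_2$ has variance at most $\zeta(2\s_0)-1$. Thus $g$ has variance at most
\[V=\big(\sqrt\cE+|a|\sqrt{\zeta(2\s_0)-1}\big)^2.\]

The Poisson--Jensen inequality and the concavity of the logarithm give
\[
\sum_{g(s)=0,\ \Re s>\s_0}\log\Big|\frac{s_1+\bar s-2\s_0}{s_1-s}\Big|
\le\langle\log|g|\rangle-\log|g(s_1)|
\le\frac12\log\Big(1+\frac V{|g(s_1)|^2}\Big).
\]
All terms on the left are positive. An $a$-point $s=\s_0+u+iv$ with
$\s\le\Re s\le1$ and $|v|\le T$ contributes
\[
\operatorname{artanh}\frac{2Tu}{T^2+u^2+v^2}\ge\frac{\s-\s_0}{T+1}.
\]
Those with $v<0$ are the conjugates of the $\bar a$-points with $v>0$. To
conclude, use $\log(1+Ku)\le K\log(1+u)$ with $K=(1-2/T)^{-2}$, and note that
$K(T+1)\le T+6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
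By \cite{PT} we may take $T\ge H_0$. Put $q=eT^{1/2-\s}$. The total number of
zeros with $0<\gamma\le T$ is at most $T\log T/(2\pi)$ \cite{Ros}, so
$N(\s,T)\le T\log T/(4\pi)$. We may therefore assume $q\le e/(4\pi)<0.2164$.

Choose $\s_0=\s-1/\log T$ and $X=\lceil\sqrt{\eta T}\rceil$. Then
$q=T^{-\eta/2}$ and $3/\log T\le\eta<1$. The inequalities
$\eta\log(1/\eta)\le0.81\eta+e^{-1.81}$ and $\log(1+\eta/2)\ge0.405\eta$ give
\[
\frac{X^{-\eta}}{1+\eta/2}\le\frac{\eta^{-\eta/2}q}{1+\eta/2}\le1.09q.
\]
As $e^{2\eta}=q^{-4/\log T}\le q^{-1/7}$, the second term of \eqref{def-E} is at
most
\[0.737e^{2\eta}q^2\le0.737q^{13/7}\le0.2q.\]
Since $1-\s_0\ge1/\log T$, $X^{-\eta}\le1.21q$ and $q\ge T^{-1/2}$, the last two
terms total at most $0.01q$. Therefore
\[
\log(1+\cE)\le-\log(1-1.09q)+0.21q\le1.46q.
\]
Theorem \ref{explicit} with $a=0$ now gives
\[
N(\s,T)\le0.365\,q\,(T+6)\log T\le T^{3/2-\s}\log T.\qedhere
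\]
\end{proof}

\section{Asymptotic formula for $N_a(\s,T)$ - Proof of Theorem \ref{sharp}}

\begin{proof}
For $a=0$ the claims follow from \eqref{selberg} or from RH. Let $a\ne0$.

(i) Apply Theorem \ref{strip} with $h=2^j\delta$, for all $j\ge0$ with
$h\le h_0$. By Lemma \ref{crude}, only $O(T)$ $a$-points remain. Divide by
$T/(\delta\sqrt{\log(1/\delta)})$. The $j$-th strip then contributes
$O(2^{-j}\sqrt{1+j})$. For fixed $j$ it contributes
\[
\frac{2^{-j}}{16\pi^{3/2}}\exp\Big(-\frac{(\log|a|)^2}{\log(1/\delta)}\Big)+o(1),
\]
uniformly in $a$. Summing over $j$ gives \eqref{asymp}.

(ii) Take $h=\kappa_0/\log T$, so that $\Psi\sim\log\log T$. The same summation
gives $N_a(\frac12+h,T)\ll T/(h\sqrt\Psi)$. Let $n'(t)$ count the $a$-points with
$\frac12+\delta\le\Re s<\frac12+h$ and $t<\Im s\le t+h$, and put
$K=\log(2h/\delta)$. It suffices to prove that $\E_T\,n'(t)\ll K\Psi^{-1/2}$.

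Suppose that $s_0=\frac12+u+iv$ is such a point, and let
$s_\pm=\frac12\pm h+iv$. On RH, the Hadamard product for Riemann's
$\xi$-function gives
\begin{align*}
0\le\log\Big|\frac{\xi(s_\pm)}{\xi(s_0)}\Big|
&=\frac12\sum_\gamma\log\frac{h^2+(v-\gamma)^2}{u^2+(v-\gamma)^2}\\
&\ll K\sum_\gamma\frac{h^2}{h^2+(v-\gamma)^2}
=Kh\,\Re\frac{\xi'}\xi(s_+)\ll K\cA .
\end{align*}
By Stirling's formula it follows that
\[
|U-u_0|\ll K\cA,\qquad |\zeta(s_-)|\ge\max(2|a|,|\zeta(s_+)|).
\]
Jensen's inequality about $s_-$, with \eqref{upper}, gives $n'(t)\ll\cA$. Hence,
for every $t$,
\[
n'(t)\ll\frac{\cA^3K^2}{K^2+(U-u_0)^2}
\ll\cA^3\sum_{j\in\Z}\frac{K^2}{K^2+j^2}\,w(U-u_0-j).
\]
We apply Lemma \ref{approx} with $u_0+j$ in place of $u_0$, and sum over $j$.
\end{proof}

Table \ref{table1} compares three explicit bounds that do not use RH beyond its
numerical verification. Entries are rounded to two significant digits.

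\begin{table}[ht]
\centering
\caption{Upper bounds for $N(\s,10^{13})$.}\label{table1}
\begin{tabular}{|c|c|c|c|}
\hline
$\s$ & Kadiri \cite{Kad} & Chourasiya--Simoni\v c \cite{CS} & Corollary \ref{zeros}\\ \hline
0.60 & $4.2\cdot10^{13}$ & $1.9\cdot10^{16}$ & $1.5\cdot10^{13}$\\ \hline
0.70 & $1.5\cdot10^{13}$ & $1.1\cdot10^{14}$ & $7.5\cdot10^{11}$\\ \hline
0.80 & $7.3\cdot10^{12}$ & $2.7\cdot10^{11}$ & $3.8\cdot10^{10}$\\ \hline
0.85 & $5.6\cdot10^{12}$ & $9.0\cdot10^{9}$ & $8.4\cdot10^{9}$\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, Note accompanying a Lean proof of the Riemann
hypothesis, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l,
\emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{Atk} F. V. Atkinson, \emph{The mean-value of the Riemann zeta function},
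Acta Math. 81 (1949).

\bibitem{BSY} M. Balazard, E. Saias and M. Yor, \emph{Notes sur la fonction
$\zeta$ de Riemann, 2}, Adv. Math. 143 (1999).

\bibitem{Ban} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann
hypothesis}, arXiv:2612.09198.

\bibitem{BJ} H. Bohr and B. Jessen, \emph{\"Uber die Werteverteilung der
Riemannschen Zetafunktion, II}, Acta Math. 58 (1932).

\bibitem{BoJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the
Riemann zeta function}, Acta Math. 80 (1948).

\bibitem{CPT} S. Chourasiya, N. Paloj\"arvi and T. Trudgian, \emph{Arithmetic
sums and a zero-density estimate}, arXiv:2612.29865.

\bibitem{CS} S. Chourasiya and A. Simoni\v c, \emph{An explicit form of Ingham's
zero density estimate}, arXiv:2507.15184.

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for
Dirichlet polynomials}, Ann. of Math. 203 (2026), 623--675.

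\bibitem{HL} J. Ha and Y. Lee, \emph{The $a$-values of the Riemann zeta function
near the critical line}, J. Math. Anal. Appl. 464 (2018).

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic
Press, 1974.

\bibitem{Har} A. J. Harper, \emph{Sharp conditional bounds for moments of the
Riemann zeta function}, arXiv:1305.4618.

\bibitem{Hej} D. A. Hejhal, \emph{On a result of Selberg concerning zeros of
linear combinations of $L$-functions}, Int. Math. Res. Not. (2000).

\bibitem{Jut} M. Jutila, \emph{Zeros of the zeta-function near the critical
line}, Studies in Pure Mathematics, Birkh\"auser, 1983.

\bibitem{Kad} H. Kadiri, \emph{A zero density result for the Riemann zeta
function}, Acta Arith. 160 (2013).

\bibitem{KLN} H. Kadiri, A. Lumley and N. Ng, \emph{Explicit zero density for
the Riemann zeta function}, J. Math. Anal. Appl. 465 (2018).

\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear
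combinations of $L$-functions near the critical line}, J. Anal. Math. 152 (2024).

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy
bounds for the distribution of the Riemann zeta-function and applications},
J. Anal. Math. 139 (2019).

\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up
to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem{Ros} J. B. Rosser, \emph{Explicit bounds for some functions of prime
numbers}, Amer. J. Math. 63 (1941).

\bibitem{Sel46} A. Selberg, \emph{Contributions to the theory of the Riemann
zeta-function}, Arch. Math. Naturvid. 48 (1946).

\bibitem{Sel92} A. Selberg, \emph{Old and new conjectures and results about a
class of Dirichlet series}, Proc. Amalfi Conference on Analytic Number Theory,
Univ. Salerno, 1992.

\bibitem{Sim} A. Simoni\v c, \emph{Explicit zero density estimate for the
Riemann zeta-function near the critical line}, J. Math. Anal. Appl. 491 (2020).

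\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., Oxford University Press, 1986.

\bibitem{Tsa} K.-M. Tsang, \emph{The distribution of the values of the Riemann
zeta-function}, Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
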